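\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Partition of the deposited energy between sound and diffusion wake in dihadron triggered events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard parton crossing the medium of a heavy-ion collision excites sound, which spreads in rapidity, and a diffusion wake, which does not. A dihadron or dijet trigger fixes the parton rapidity and can thus tell them apart. With transverse expansion, the sharing of energy between the two has so far been fitted or left implicit in simulations. We determine it exactly for the linear response of a boost-invariant ideal fluid with arbitrary transverse flow, equation of state and energy loss law. The wake and its hadron spectrum follow from the unperturbed streamlines, and so do the energy, momentum and entropy of the sound. The sound fraction $f$, previously set to 0.75 for all triggers, depends strongly on the geometry which the trigger selects. In a solvable example it is $-0.02$, $0.70$ and $2.83$ for outward, tangential and inward emission. For analytic flows we also prove that the sound field at freeze-out determines where and when the energy was deposited.
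\end{abstract}

\maketitle

\section{Introduction}

Using dijets separated in rapidity, as proposed in \cite{Pablos,YangWang}, CMS has observed the depletion of soft hadrons caused by the diffusion wake of a jet \cite{CMS}. The other part of the hydrodynamical response, the sound wave or Mach cone \cite{CST}, has not been identified. The split away side peak once attributed to it is now largely explained by triangular flow \cite{Alver}.

Sound is distinguished by its elongation in rapidity \cite{RenkRuppert}. Renk pointed out that a dihadron trigger gives access to this feature \cite{Renk}. His simulation showed that such a trigger lowers the deposited energy about sixfold and that fragmentation dominates at the trigger rapidity, so he suggested measuring at displaced rapidity. The medium response itself was not computed there. The shockwave was given a fitted share $f=0.75$ of the deposit and was scaled from one trigger to the other in proportion to that deposit.

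The response has since been studied in detail. The closed formula of \cite{Hybrid} neglects transverse flow and takes the whole disturbance to be narrow in rapidity. The linearized solutions of \cite{Linear,An} include viscosity but evolve on a background without transverse expansion. The mode sum of \cite{Yan} includes transverse expansion, but for a source uniform in rapidity. Realistic flow is treated by simulation \cite{YangWang,Wind} or by boosting templates computed without it \cite{Efficient}, an approximation which has to be benchmarked numerically. We know of no exact result for a source localized in rapidity in a general transverse flow.

In this paper we derive one for an ideal fluid. The division into sound and diffusion modes is familiar from static media \cite{CST}. The transport of vortical disturbances by a mean flow is the subject of rapid distortion theory \cite{Goldstein}, from which we borrow the use of Kelvin's theorem. In a non-uniform flow the two modes mix. Our observation is that boost invariance nevertheless separates them without ambiguity, and that one of them can then be integrated exactly.

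\section{The model}

The calculation involves 1) the source left by the triggered partons, 2) the evolution of the disturbance and 3) its conversion to hadrons. We work to first order in the source.

\subsection{Energy deposition}

We use the metric $d\tau^2-d{\bf x}^2-\tau^2d\eta^2$. Indices $a,c$ run over $(\tau,x^1,x^2)$, and $\nabla\cdot X=\tau^{-1}\partial_a(\tau X^a)$. A massless parton from the primary collision moves at constant $\eta$ equal to its rapidity, which we boost to zero. It deposits four-momentum along its own direction $n^a=(1,{\bf n})$, so that $\nabla_\mu T^{\mu\nu}=J^\nu$ with
\begin{equation}
J^a={\cal E}(\tau,{\bf x})\,n^a\,\delta(\eta),\qquad J^\eta=0 .
\end{equation}
We write $dE={\cal E}\,\tau\,d\tau\,d^2x$ and $\Delta E=\int dE$.

On a given background the response is linear, so ${\cal E}$ may be taken as the average over triggered events. It then contains the energy loss mechanism and every trigger bias. We assume only that it is smooth, with compact support inside the fireball. The contributions of the two partons add.

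\subsection{Response of the medium}

The background is any smooth boost-invariant ideal flow $u^a(\tau,{\bf x})$, $T(\tau,{\bf x})>0$ on $\tau_0\le\tau\le\tau_1$, without conserved charges. Its entropy density is $s(T)$ and its speed of sound obeys $0<c_s\le1$. With $D=u^\mu\nabla_\mu$, the fluid equations are
\begin{equation}
\begin{split}
\nabla_\mu(su^\mu)&=u\cdot J/T,\\
D(Tu^\nu)-\nabla^\nu T&=[J^\nu-(u\cdot J)u^\nu]/s .
\end{split}
\end{equation}
Let $b^a=\delta u^a$, $\zeta=\tau\,\delta u^\eta$ and $n_\perp=n-(u\cdot n)u$. Then $u\cdot b=0$, and linearization gives
\begin{align}
&\nabla\cdot\Big(\frac{s\,\delta T}{c_s^2T}\,u+s\,b\Big)+\frac{s}{\tau}\partial_\eta\zeta
=\frac{u\cdot n}{T}\,{\cal E}\,\delta(\eta),\label{E-1}\\
&D(Tb^a+u^a\delta T)+b^c\partial_c(Tu^a)-\partial^a\delta T
=\frac{n_\perp^a}{s}\,{\cal E}\,\delta(\eta),\label{E-2}\\
&D(\tau T\zeta)+\partial_\eta\delta T=0 .\label{E-3}
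\end{align}
The perturbation $U=(\delta T,b,\zeta)$ vanishes before the source acts. By causality it has compact support for $\tau\le\tau_1$.

\subsection{Hadronization}

The fireball is the region $T>T_f$, assumed bounded and to end before $\tau_1$. Hadrons are emitted from the isotherm $\Sigma$ with normal $N_a=-\partial_aT$, on which we assume $u\cdot N>0$. As usual, the fluid equations are continued beyond $\Sigma$. A species with degeneracy $g$ and thermal distribution $F$ has the spectrum \cite{CF}
\begin{equation}
\label{E-CF}
\frac{dN_h}{dy\,d^2p_T}=\frac{g}{(2\pi)^3}\int d\Sigma_\mu\,p^\mu\,F(p\cdot u/T_f).
\end{equation}
Below, a subscript $d$ denotes a point of deposition. A subscript $f$ denotes the point where the unperturbed streamline through it meets $\Sigma$.

\section{Results}

\emph{The solution of Eqs.~(\ref{E-1})--(\ref{E-3}) is}
\begin{equation}
\label{E-split}
U=(0,\,W/T,\,0)\,\delta(\eta)+R ,
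\end{equation}
\emph{where $R$ and all its derivatives in $(\tau,{\bf x})$ are square integrable in $\eta$ at each $(\tau,{\bf x})$. The vector $W$ vanishes initially and obeys}
\begin{equation}
\label{E-W}
DW^a+\frac1T\,W^c\partial_c(Tu^a)=\frac{\cal E}{s}\,n_\perp^a .
\end{equation}

The split is unique, because $\delta(\eta)$ is not square integrable. The first term is a sheet of moving fluid at the parton rapidity, with unchanged temperature. This is the diffusion wake. The remainder $R$ is the part extended in rapidity, and we call it the sound field. It includes the Mach cone and the backflow around the wake. Since Eq.~(\ref{E-W}) is an ordinary differential equation on each streamline, the wake can be found without knowing the sound.

To prove Eq.~(\ref{E-split}), first contract Eq.~(\ref{E-W}) with $u$ and use the background equation. This gives $D(T\,u\cdot W)=0$, so $u\cdot W=0$ as required.

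Now expand $b=b_ie_i$ in a smooth orthonormal frame $e_1,e_2$ orthogonal to $u$, and Fourier transform in $\eta$. Multiply Eq.~(\ref{E-1}) by $\tau/s$ and contract Eq.~(\ref{E-2}) with $-\tau e_i$. The terms with derivatives of $U$ become
\begin{equation}
\begin{split}
&\frac{\tau}{c_s^2T}D\delta T+\tau\,e_i\cdot\partial\,b_i+ik\zeta,\\
&\tau T\,Db_i+\tau\,e_i\cdot\partial\,\delta T,\\
&\tau T\,D\zeta+ik\,\delta T .
\end{split}
\end{equation}
The system therefore has the form
\begin{equation}
\label{E-sym}
A^a\partial_a\hat U+ikC\hat U+B\hat U=G .
\end{equation}
The real matrices $A^a$, $B$, $C$ do not depend on $k$. Both $A^a$ and $C$ are symmetric, and $C$ is constant. Moreover $A^\tau$ is positive definite, since
$\sum_i(e_i^\tau)^2=(u^\tau)^2-1<(u^\tau)^2/c_s^2$.

The anti-Hermitian term $ikC$ drops out of the energy identity,
\begin{equation}
\label{E-energy}
\begin{split}
\partial_a(\hat U^\dagger A^a\hat U)={}&\hat U^\dagger(\partial_aA^a-B-B^T)\hat U\\
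&+2\,{\rm Re}\,\hat U^\dagger G .
\end{split}
\end{equation}
Integrating over ${\bf x}$ and applying Gronwall's inequality bounds the $L^2$ norm of $\hat U$ by that of $G$, uniformly in $k$. Because $C$ is constant, differentiating Eq.~(\ref{E-sym}) in $(\tau,{\bf x})$ produces no new term containing $k$. Hence, for sources and solutions vanishing near $\tau_0$,
\begin{equation}
\label{E-est}
\|\hat U\|_m\le K_m\|G\|_m
\end{equation}
in every Sobolev norm in $(\tau,{\bf x})$, with $K_m$ independent of $k$.

For $|k|\ge1$ consider the trial solution
\begin{equation}
\label{E-Q}
\begin{split}
\hat U_0&=\Big(0,\ \frac WT,\ \frac{\tau Q}{iks}\Big),\\
Q&=\frac{u\cdot n}{T}\,{\cal E}-\nabla\cdot\Big(\frac{sW}{T}\Big).
\end{split}
\end{equation}
It satisfies Eqs.~(\ref{E-1}) and (\ref{E-2}) exactly. In Eq.~(\ref{E-3}) it leaves the residual $D(\tau^2TQ/s)/(ik)$. Applying Eq.~(\ref{E-est}) to the difference gives $\|\hat U-\hat U_0\|_m=O(1/|k|)$.

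For $|k|\le1$, Eq.~(\ref{E-est}) bounds $\hat U$ directly. By Sobolev embedding, $\hat R=\hat U-(0,W/T,0)$ and each of its derivatives are thus pointwise $O(1/(1+|k|))$. Plancherel's theorem completes the proof.

We turn to the energy carried by each part. Let $\pi^a$ be the value on $\Sigma$ of the solution of the homogeneous Eq.~(\ref{E-W}) which starts as $n_\perp^a$ at the point $d$. Then $W_f=\int d\lambda\,({\cal E}/s)\,\pi$, where $\lambda$ is proper time along the streamline.

A thin tube of streamlines carries a constant entropy $dS$ per unit $\eta$. Its volume and surface elements per unit $\eta$ are
\begin{equation}
\tau\,d\tau\,d^2x=\frac{d\lambda\,dS}{s},\qquad d\Sigma_a=\frac{N_a\,dS}{s\,u\cdot N}.
\end{equation}
It follows that $W_f\,dS=\int_{\rm tube}dE\,\pi$.

The wake has the stress tensor $s(u^aW^c+W^au^c)\delta(\eta)$ and the entropy current $(sW^a/T)\delta(\eta)$. It does not displace the isotherm. Its four-momentum flux through $\Sigma$ is therefore
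\begin{equation}
\label{E-Pw}
P^a_{\rm wake}=\int dE\,\Big[\pi^a+u^a\,\frac{\pi\cdot N}{u\cdot N}\Big]_f .
\end{equation}
By Gauss's theorem the sound carries the rest of the deposited four-momentum and entropy,
\begin{equation}
\label{E-Ps}
\begin{split}
P^a_{\rm sound}&=\Delta E\,n^a-P^a_{\rm wake},\\
S_{\rm sound}&=\int dE\,\Big[\Big(\frac{u\cdot n}{T}\Big)_d-\Big(\frac{\pi\cdot N}{T\,u\cdot N}\Big)_f\Big].
\end{split}
\end{equation}
Inserting $\delta u=(W/T_f)\,\delta(\eta)$ into Eq.~(\ref{E-CF}) gives the hadron spectrum of the wake,
\begin{equation}
\label{E-spec}
\begin{split}
\frac{dN_{\rm wake}}{dy\,d^2p_T}={}&\frac{g}{(2\pi)^3s_fT_f^2}\\
&\times\int dE\,\Big[\frac{(p\cdot N)(p\cdot\pi)}{u\cdot N}\,F'\Big(\frac{p\cdot u}{T_f}\Big)\Big]_f ,
\end{split}
\end{equation}
with $p^a=(m_T\cosh y,{\bf p}_T)$. Equations (\ref{E-Pw})--(\ref{E-spec}) hold for any transverse geometry.

If the background starts without transverse velocity, $\pi$ is explicit. The tensor $\Omega_{ca}=\partial_c(Tu_a)-\partial_a(Tu_c)$ obeys $u^c\Omega_{ca}=0$, and $\Omega_{12}=0$ at $\tau_0$. It thus vanishes initially, and by Kelvin's theorem at all times.

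Let $\xi$ connect neighbouring streamlines, so that $D\xi^a=\xi^c\partial_cu^a$. A solution of the homogeneous Eq.~(\ref{E-W}) satisfies
\begin{equation}
D(W\cdot\xi)=\xi^cW^a\,\Omega_{ca}/T=0 .
\end{equation}
Let the $2\times2$ matrix $M$ map rest-frame separations of streamlines at $d$ to those at $f$. Then $\pi=(M^T)^{-1}n_\perp$. Transverse stretching of the fluid redshifts the wake.

In a central collision the flow is radial, with rapidity $\rho$, and $\Omega=0$ by symmetry. The matrix $M$ is diagonal. Azimuthal separations scale as $r$. Radial ones scale as $1/(s\tau r)$, by entropy conservation. With $\alpha$ the angle between the parton and the flow at $d$,
\begin{equation}
\label{E-pi}
\begin{split}
\pi_\phi&=\frac{r_d}{r_f}\sin\alpha,\\
\pi_r&=\frac{(s\tau r)_f}{(s\tau r)_d}\,(\cosh\rho_d\cos\alpha-\sinh\rho_d).
\end{split}
\end{equation}
The radial unit vector has $(\tau,r)$ components $(\sinh\rho,\cosh\rho)$. Hence $\pi\cdot N/u\cdot N=\chi\,\pi_r$, where
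\begin{equation}
\chi=\left[\frac{\sinh\rho\,\partial_\tau T+\cosh\rho\,\partial_rT}{\cosh\rho\,\partial_\tau T+\sinh\rho\,\partial_rT}\right]_f .
\end{equation}
The time component of Eq.~(\ref{E-Ps}) now yields our main formula. \emph{The energy in the sound field is $\int f\,dE$, with}
\begin{equation}
\label{E-f}
\begin{split}
f=1-{}&\frac{(s\tau r)_f}{(s\tau r)_d}\,(\cosh\rho_d\cos\alpha-\sinh\rho_d)\\
&\times(\sinh\rho_f+\chi\cosh\rho_f).
\end{split}
\end{equation}
This is the hydrodynamical counterpart of the parameter $f$ in \cite{Renk}, and it contains no adjustable quantity. Unlike that parameter, it is not confined to $[0,1]$. A wake directed against the flow lowers the energy of the fluid, and the sound carries the balance.

The result can be checked in two ways. First, without transverse flow one has $\pi=(0,{\bf n})$, so the wake takes all the momentum and the sound all the energy. For a massless Boltzmann gas, $s_f=4gT_f^3/\pi^2$ and Eq.~(\ref{E-spec}) becomes
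\begin{equation}
\frac{\Delta E\,m_Tp_T\cosh y\cos\phi}{32\pi T_f^5}\,e^{-m_T\cosh y/T_f}.
\end{equation}
This is the $\cos\phi$ term of \cite{Hybrid}, including its normalization.

Second, $r_f\pi_\phi=r_d\sin\alpha$, so the wake keeps all the angular momentum about the beam axis. This must be so. At $\eta\ne0$ Kelvin's theorem makes $\delta(Tu_\mu)$ a gradient, whose azimuthal component integrates to zero around a ring.

For an explicit example we take Gubser's flow \cite{Gubser}. In units of its transverse size,
\begin{equation}
\tanh\rho=\frac{2\tau r}{1+\tau^2+r^2},\qquad s\propto T^3\propto\frac{1}{\tau\Lambda},
\end{equation}
where $\Lambda=(1+\tau^2-r^2)^2+4r^2$. The ratio $r^2/\Lambda$ is constant on streamlines, and one finds
\begin{equation}
\frac{(s\tau r)_f}{(s\tau r)_d}=\frac{r_d}{r_f},\qquad
\chi=\frac{6\tau_fr_f}{1+5\tau_f^2+r_f^2}.
\end{equation}
Thus $1-f$ has the sign of $\cos\alpha-\tanh\rho_d$.

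Consider a deposit at $(\tau,r)=(1/3,2/3)$ which freezes out at $(1,1)$, so that $T_d/T_f=(27/4)^{1/3}\approx1.9$. Here $\tanh\rho_d=2/7$, $\tanh\rho_f=2/3$ and $\chi=6/7$, and
\begin{equation}
f=1-\frac{64}{315}\,(7\cos\alpha-2).
\end{equation}
Table~\ref{T-f} lists three partons which pass through this point.

\begin{table}[htb]
\caption{\label{T-f}Sound fraction at one point of Gubser's flow, for partons produced at $\tau=0$ and radius $r_0$.}
\begin{tabular}{lccc}
\hline
emission & $r_0$ & $\cos\alpha$ & $f$\\
\hline
outward & $1/3$ & $1$ & $-0.02$\\
tangential & $1/\sqrt3$ & $1/2$ & $0.70$\\
inward & $1$ & $-1$ & $2.83$\\
\hline
\end{tabular}
\end{table}

A single hadron trigger favours an away side parton moving inward, whereas a dihadron trigger gives more weight to tangential pairs \cite{Zhang}. At the point in Table~\ref{T-f}, the sound energies per unit deposit of these two cases differ by a factor of four.

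In Gubser's flow their ordering survives integration along the path. For tangential emission, $r^2=r_0^2+\tau^2$ and $\cos\alpha=\tau/r$, so that
\begin{equation}
\cos\alpha-\tanh\rho=\frac{\tau\,(1-r_0^2)}{r\,(1+\tau^2+r^2)} .
\end{equation}
If $r_0<1$, then $f<1$ along the whole path. Conversely, a parton absorbed while still moving inward has $f>1$ along the whole path. Between these two geometries, the sound energy drops by more than the deposited energy does, whatever the energy loss law. The proportional scaling used in \cite{Renk} misses this effect.

Equation (\ref{E-spec}) also limits the leakage of the wake to displaced hadron rapidity. For Boltzmann statistics, both factors in the numerator are linear in $\cosh y$, and $u^\tau\ge1$ in the exponent. Therefore
\begin{equation}
\Big|\frac{dN_{\rm wake}}{dy\,d^2p_T}\Big|\le{\cal N}_0\cosh^2\!y\;e^{-m_T(\cosh y-1)/T_f}.
\end{equation}
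Here ${\cal N}_0$ is Eq.~(\ref{E-spec}) at $y=0$, with $F'$ and each term of $p\cdot N$ and $p\cdot\pi$ replaced by its modulus. For $m_T\ge1$~GeV, $T_f=150$~MeV and $|y|\ge1.5$, the factor multiplying ${\cal N}_0$ is below $7\times10^{-4}$. This holds for direct hadrons and for every transverse flow.

Since $f$ can vanish, one may ask whether some deposits leave no sound at all. They do not, and the sound in fact identifies its source. \emph{Let the background and equation of state be real analytic, as in Gubser's flow. Let two partons have known directions and rapidities $\eta_1<\eta_2$. Then the values of $U$ on $\Sigma$ at $\eta\ne\eta_1,\eta_2$ determine both densities ${\cal E}_1(\tau,{\bf x})$ and ${\cal E}_2(\tau,{\bf x})$.} A single parton is a special case.

We use Holmgren's theorem \cite{Treves}. It concerns distribution solutions of a homogeneous linear first-order system with analytic coefficients and as many equations as unknowns. If such a solution vanishes on one side of a non-characteristic surface near a point, it vanishes in a full neighbourhood of that point.

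By linearity it suffices to show that vanishing data imply ${\cal E}_1={\cal E}_2=0$, for densities of either sign. Set $U$ to zero outside the fireball. Since it vanishes on $\Sigma$, it still solves the homogeneous equations off the two planes, and its support is compact.

A covector $\nu$ is characteristic for Eqs.~(\ref{E-1})--(\ref{E-3}) only if
\begin{equation}
(u\cdot\nu)^2\left[(u\cdot\nu)^2-c_s^2\left((u\cdot\nu)^2-\nu^2\right)\right]=0 .
\end{equation}
For $\nu=d\eta-\epsilon\,d\tau$ with small $\epsilon>0$, the first factor is nonzero and the bracket is close to $-c_s^2/\tau^2$. Suppose the support reached above $\eta_2$. For small $\epsilon$, the maximum of $\eta-\epsilon\tau$ on the support would then lie at $\eta>\eta_2$, which contradicts Holmgren's theorem. Hence $U=0$ for $\eta>\eta_2$, and likewise for $\eta<\eta_1$.

By Eqs.~(\ref{E-3}) and (\ref{E-split}), $\partial_\eta\delta T$ is square integrable. Thus $\delta T$ is continuous in $\eta$ and vanishes on both planes. Between the planes, $\partial_\eta\zeta$ is square integrable by Eq.~(\ref{E-1}). In position space, the identity (\ref{E-energy}) acquires the term $2\partial_\eta(\zeta\,\delta T)$, which integrates to zero over this interval. Gronwall's inequality gives $U=0$ there too.

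So $R=0$ in the fireball, and Eq.~(\ref{E-1}) requires $Q=0$ for each parton. Using Eq.~(\ref{E-Q}) to eliminate ${\cal E}$ from Eq.~(\ref{E-W}), we obtain the homogeneous system
\begin{equation}
DW^a+\frac1TW^c\partial_c(Tu^a)=\hat n^a\,\frac Ts\,\nabla\cdot\Big(\frac{sW}{T}\Big)
\end{equation}
for the two components of $W$. Here $\hat n=n_\perp/(u\cdot n)$ is a spacelike unit vector.

The characteristic determinant of this system on $d\tau$ is $u^\tau(u^\tau-\hat n^\tau)$. It is positive because $u-\hat n$ is a future-directed null vector. If ${\cal E}\ne0$, choose a point of its support with the smallest $\tau$. At earlier times $W=0$, so Holmgren's theorem gives $W=0$ near that point. Equation (\ref{E-W}) then forces ${\cal E}=0$ nearby, a contradiction. This proves the statement.

\section{Summary}

We have separated the response to a triggered parton into a wake at the parton rapidity and a sound field extended in rapidity. The separation is exact for any smooth transverse flow. The hadron spectrum of the wake, Eq.~(\ref{E-spec}), extends the closed formula of \cite{Hybrid} for that component to expanding fireballs. It also provides an exact test, in the ideal limit, of approximate schemes such as \cite{Efficient}.

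The energy available for the elongated signal sought in \cite{Renk} is given by Eq.~(\ref{E-f}). It is not a fixed fraction of the deposit, so a trigger affects the signal through geometry as well as through energy loss. For analytic flows and partons separated in rapidity, the sound field retains the full deposition history of each parton.

These results concern an ideal fluid at linear order. We expect shear viscosity to broaden the wake in $\eta$, as in \cite{Gavin}, but have proved nothing about that case. We have not recomputed the trigger bias or the fragmentation yield, nor obtained the rapidity profile of the sound in closed form. The uniqueness statement refers to the fluid fields at freeze-out and does not give a stable reconstruction from hadron spectra. Unthermalized large-angle radiation remains a separate background to any measurement.

\begin{thebibliography}{99}
\bibitem{Pablos} D.~Pablos, Phys. Rev. Lett. {\bf 124}, 052301 (2020).
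\bibitem{YangWang} Z.~Yang and X.-N.~Wang, Phys. Rev. Lett. {\bf 135}, 072302 (2025).
\bibitem{CMS} CMS Collaboration, arXiv:2602.19431.
\bibitem{CST} J.~Casalderrey-Solana, E.~V.~Shuryak and D.~Teaney, J. Phys. Conf. Ser. {\bf 27}, 22 (2005).
\bibitem{Alver} B.~Alver and G.~Roland, Phys. Rev. C {\bf 81}, 054905 (2010).
\bibitem{RenkRuppert} T.~Renk and J.~Ruppert, Phys. Lett. B {\bf 646}, 19 (2007).
\bibitem{Renk} T.~Renk, arXiv:0804.1204.
\bibitem{Hybrid} J.~Casalderrey-Solana, D.~Gulhan, G.~Milhano, D.~Pablos and K.~Rajagopal, JHEP {\bf 03}, 135 (2017).
\bibitem{Linear} J.~Casalderrey-Solana, J.~G.~Milhano, D.~Pablos, K.~Rajagopal and X.~Yao, JHEP {\bf 05}, 230 (2021).
\bibitem{An} X.~An and M.~Spali\'nski, arXiv:2612.45169.
\bibitem{Yan} L.~Yan, S.~Jeon and C.~Gale, Phys. Rev. C {\bf 97}, 034914 (2018).
\bibitem{Wind} K.-Y.~Wu, Z.~Yang and X.-N.~Wang, arXiv:2608.17967.
\bibitem{Efficient} J.~Casalderrey-Solana, J.~G.~Milhano, D.~Pablos, K.~Rajagopal and X.~Yao, arXiv:2609.10679.
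\bibitem{Goldstein} M.~E.~Goldstein, J. Fluid Mech. {\bf 89}, 433 (1978).
\bibitem{CF} F.~Cooper and G.~Frye, Phys. Rev. D {\bf 10}, 186 (1974).
\bibitem{Gubser} S.~S.~Gubser, Phys. Rev. D {\bf 82}, 085027 (2010).
\bibitem{Zhang} H.~Zhang, J.~F.~Owens, E.~Wang and X.-N.~Wang, Phys. Rev. Lett. {\bf 98}, 212301 (2007).
\bibitem{Treves} F.~Tr\`eves, {\em Basic Linear Partial Differential Equations} (Academic Press, 1975), Sec.~21.
\bibitem{Gavin} S.~Gavin and M.~Abdel-Aziz, Phys. Rev. Lett. {\bf 97}, 162302 (2006).
\end{thebibliography}

\end{document}
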